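\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\title{Normal forms of valuations at infinity on $\cc^2$ - a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mondal's normal form theorem for divisorial valuations centered at infinity on $\cc^2$. This covers existence, uniqueness, the changes of coordinates which respect the normal form, and the stabilizer of the valuation. The proof compares the effect of a triangular automorphism on a key form with that of a partial derivative. As applications we recover the classification of primitive normal compactifications of $\cc^2$, together with their automorphism groups and moduli.
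\end{abstract}

\maketitle

\section{Introduction}
A normal analytic compactification of $\cc^2$ is called {\em primitive} when its curve at infinity is irreducible. Such a surface is determined by the order of pole $\delta$ along that curve. Once coordinates are chosen, $\delta$ is encoded by finitely many {\em key forms}, a global version of MacLane's key polynomials \cite{maclane}. The values of $\delta$ on these forms make up its {\em key sequence}. Mondal characterized the key sequences which come from primitive compactifications in \cite{part1}, and those which come from algebraic ones in \cite{algebraicity}.

The main theorem of \cite{part2} removes the dependence on coordinates. It says that the key sequence of any divisorial valuation at infinity has a unique {\em normal form}, and it determines the automorphisms of $\cc^2$ which preserve the normal form or the valuation \cite[Theorems 4.6, 4.7, 4.9]{part2}. The only proof we know of occupies four appendices of \cite{part2}; later work \cite{g2a} quotes the results from there. That proof computes how a change of coordinates alters the coefficients of a Puiseux series, and then how each of these coefficients enters the key forms.

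Here we prove the same theorem (Theorems \ref{thm-normal}, \ref{thm-changes} and \ref{thm-stabilizer}) without either computation. We attach to each key form $g_k$ an integer $\lambda_k$, its {\em level}, and argue as follows.

\begin{itemize}
\item The order of pole of $d\log x\wedge d\log g_k$ shows that the levels decrease to $-A$, where $A$ is the log discrepancy. In particular the last level does not depend on coordinates.
\item Normality says that $\delta(x)\ge\delta(y)$ and that no level before the last is the value of $\delta$ on one of $x,y,y^2,y^3,\ldots$
\item A small triangular change of coordinates moves $g_k$ by $\kappa\,\partial g_k/\partial y$ up to lower order terms, with $\kappa$ independent of $k$. This single estimate (Lemma \ref{lem-perturb}) removes a forbidden level if there is one. It also shows that any further change either creates such a level or preserves $\delta$.
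\end{itemize}

Besides elementary valuation theory, the proof uses only Jung's theorem. It also shows that the normal form is the lexicographically least key sequence with $\delta(x)\geq\delta(y)$. The first item contains the formula for the canonical divisor \cite[Theorem 7.2]{part2}. We go on to deduce the rigidity, automorphism and moduli theorems \cite[Proposition 5.1, Theorems 5.2, 6.3]{part2}; these need three more published results, stated in Section \ref{sec-aut}. We do not revisit the applications in \cite{part2} to singularities and to curves with one place at infinity.

Several ideas are borrowed. The plan of reducing to triangular maps by Jung's theorem, and then removing terms one at a time, is Mondal's. Its second half resembles Zariski's elimination of terms for plane branches \cite{zariski}. Our reduction uses the familiar growth of degrees along reduced words, as in \cite{friedland-milnor}. Up to normalization, the level is the invariant $\epsilon$ of a key polynomial, whose monotonicity is known \cite{novacoski-spivakovsky}. The formula for $A$ is the counterpart at infinity of the thinness formula in \cite[Chapter 3]{tree}, and Lemma \ref{lem-expansion} goes back to \cite{maclane}. We prove all of these in the form in which we use them.

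\subsection{Organization}
Section \ref{sec-prelim} introduces key forms and levels, and Section \ref{sec-normal} states the main theorem. Sections \ref{sec-aut} and \ref{sec-moduli} apply it to primitive compactifications. Its proof is in Appendices \ref{app-key}--\ref{app-stab}, which can be read directly after Section \ref{sec-normal}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Divisorial semidegrees}
Let $X:=\cc^2$. By {\em coordinates} we mean an ordered pair of generators of the algebra $\cc[X]$.

\begin{defn}
A {\em divisorial semidegree} is a function $\delta=-\ord_E$ on $\cc(X)$ which is positive on some polynomial, where $E$ is an irreducible curve on a normal surface birational to $X$. We set $\delta(0):=-\infty$. The {\em log discrepancy} of $\delta$ is $A:=1+\ord_E(dx\wedge dy)$. It is the same for all coordinates $(x,y)$.
\end{defn}

If $\delta(f)\le0$, the {\em residue} of $f$ is $f|_E\in\cc(E)$. We write $f\sim g$ if $\delta(f-g)<\delta(g)$, that is, if $f/g$ has residue $1$.

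Assume $\delta(x)>0$. Then $\delta(g)=\delta(x)\deg_x g(x,\phi(x)+\xi x^r)$ for all polynomials $g$, where $\xi$ is an indeterminate, $r$ is rational, and $\phi$ is a finite sum of terms with rational exponents greater than $r$. The expression $\phi(x)+\xi x^r$ is unique up to conjugacy \cite[Chapter 4]{tree}, and is called the {\em generic descending Puiseux series} of $\delta$. We need it only to state Theorem \ref{thm-changes} in full.

\subsection{Key forms and their levels}
Fix coordinates $(x,y)$ with $\delta(x)>0$.

\begin{defn}\label{def-key}
Set $g_0:=x$ and $g_1:=y$. Given $g_0,\ldots,g_k$ with $k\geq1$, put
\[
\omega_j:=\delta(g_j),\qquad e_j:=\gcd(\omega_0,\ldots,\omega_j),\qquad \alpha_j:=e_{j-1}/e_j .
\]
There are unique integers $\beta_{k,j}$, with $0\le\beta_{k,j}<\alpha_j$ for $j\ge1$, such that $\alpha_k\omega_k=\sum_{j<k}\beta_{k,j}\omega_j$. Let $m_k:=\prod_{j<k}g_j^{\beta_{k,j}}$. If the residue of $g_k^{\alpha_k}/m_k$ is a constant $\theta_k\in\cc^*$, continue with
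\begin{equation}\label{recursion}
g_{k+1}:=g_k^{\alpha_k}-\theta_km_k .
\end{equation}
Otherwise stop, and put $n:=k-1$. The $g_j$ are the {\em key forms} of $\delta$, and $\vec\omega:=(\omega_0,\ldots,\omega_{n+1})$ is its {\em key sequence}. We write $\vec\theta:=(\theta_1,\ldots,\theta_n)$. The {\em level} of $g_k$, $k\geq1$, is
\[
\lambda_k:=\omega_0+\omega_k-\sum_{j=1}^{k-1}(\alpha_j-1)\omega_j .
\]
\end{defn}

These are the key forms of \cite[Algorithm 2.12]{part2}, since residues are the leading coefficients obtained on substituting the Puiseux series. By induction, $g_k\in\cc[x^{\pm1},y]$ is monic in $y$ of degree $N_k:=\alpha_1\cdots\alpha_{k-1}$ for $k\ge1$; indeed $\deg_y m_k\le\sum_{1\le j<k}(\alpha_j-1)N_j=N_k-1$. In particular $g_k\neq0$. Moreover
\[
\lambda_1=\omega_0+\omega_1,\qquad \lambda_k-\lambda_{k+1}=\alpha_k\omega_k-\omega_{k+1}>0 .
\]

In an integer relation $\sum_{j\le k}b_j\omega_j=0$, the coefficient $b_k$ is divisible by $\alpha_k$. Induction on $k$ therefore gives:
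\begin{equation}\label{monomials}
\parbox{0.85\textwidth}{The relations among $\omega_0,\ldots,\omega_k$ are generated by $\alpha_i\omega_i=\sum_{j<i}\beta_{i,j}\omega_j$, $1\le i\le k$. So if $g_{k+1}$ is defined, every Laurent monomial in $g_0,\ldots,g_k$ on which $\delta$ vanishes has a nonzero constant residue.}
\end{equation}

The next two results are proved in Appendix \ref{app-key}.

\begin{prop}\label{prop-levels}
The construction stops, and $\lambda_1>\cdots>\lambda_{n+1}=-A$. For $1\le k\le n+1$,
\begin{equation}\label{derivative}
\partial_yg_k\sim\prod_{j=1}^{k-1}\alpha_jg_j^{\alpha_j-1},\qquad \delta(\partial_yg_k/g_k)=\omega_0-\lambda_k .
\end{equation}
\end{prop}

A {\em standard monomial} is a product $g^b=\prod_{j=0}^{n+1}g_j^{b_j}$ with $b_0\in\zz$, $0\le b_j<\alpha_j$ for $1\le j\le n$, and $b_{n+1}\ge0$.

\begin{lemma}\label{lem-expansion}
The standard monomials are a basis of $\cc[x^{\pm1},y]$, and $\delta(\sum c_bg^b)=\max\{\delta(g^b):c_b\ne0\}$. Hence $e_{n+1}=1$, and $\delta$ is determined by the coordinates and $(\vec\omega,\vec\theta)$.
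\end{lemma}

In particular, if $n=0$ then $\delta$ is a weighted degree.

\section{Normal forms of key sequences}\label{sec-normal}

\subsection{Definition of normal forms}
Let $\Sigma:=\{\omega_0,\omega_1,2\omega_1,3\omega_1,\ldots\}$ be the set of values of $\delta$ on $x,y,y^2,y^3,\ldots$ These are the Hamiltonians of the flows $y\mapsto y+t$ and $x\mapsto x+ty^d$.

\begin{example}
The sequence $(5,3,14,13,12)$ of \cite[Example 4.3]{part2} has levels $8,7,6,5$. Here $\lambda_3=6=\delta(y^2)$, and a suitable substitution $x\mapsto x+ty$ removes this level. The result is $(5,3,14,12)$, with levels $8,7,5$.
\end{example}

\begin{defn}\label{def-normal}
The sequence $\vec\omega$ is in {\em normal form} if $\omega_0\ge\omega_1$ and none of $\lambda_1,\ldots,\lambda_n$ lies in $\Sigma$. We then call the coordinates {\em normal}.
\end{defn}

\begin{rem}
This is equivalent to \cite[Definition 4.5]{part2}, whose notation we use in this remark only. For $n=0$ it is condition (N0) there. Let $n\geq1$. We have $\lambda_1\in\Sigma$ exactly when $\omega_1=0$ or $\omega_0$ is a positive multiple of $\omega_1$. So the conditions $\omega_0\ge\omega_1$ and $\lambda_1\notin\Sigma$ are (N1b) and (N1c). Assume that they hold.

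The characteristic exponents are $\chi_j=\lambda_{i_j}/\omega_0-1$, where $i_1<\cdots<i_l$ are the indices $i\le n$ with $\alpha_i>1$, and $i_{l+1}=n+1$. The numbers $\omega_0(\beta+1)$, $\beta\in\mathcal E_{\vec\omega}$, are the elements of $\Sigma$ strictly between $\lambda_{n+1}$ and $\lambda_1$, together with $\omega_0$ if $\omega_1>0$. For $i\in\hat I_\beta$, the equation $\omega_i=\hat\omega_\beta$ forbidden by (N1d) reads $\lambda_i=\omega_0(\beta+1)$. Thus our condition implies (N1d).

Conversely, suppose $\lambda_i\in\Sigma$ with $2\le i\le n$. Then $\beta:=\lambda_i/\omega_0-1\in\mathcal E_{\vec\omega}$. Also $e_{i-1}$ divides $\omega_i$, so $\alpha_i=1$. As the levels decrease, $i\in\hat I_\beta$, and (N1d) fails.
\end{rem}

\subsection{Basic properties of normal forms}
Let $\delta$ be any divisorial semidegree. The following three statements form the main theorem.

\begin{thm}\label{thm-normal}
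Normal coordinates for $\delta$ exist, and they all give the same key sequence. It is the lexicographically least among the key sequences of $\delta$ with $\omega_0\ge\omega_1$.
\end{thm}

Fix normal coordinates $(x,y)$. Let $(\cc^*)^2$ act on $(\cc^*)^n$ by
\begin{equation}\label{action}
(a,b)\cdot\vec\theta:=\bigl(a^{-\beta_{k,0}}b^{\mu_k}\theta_k\bigr)_{1\le k\le n},\qquad \mu_k:=\alpha_kN_k-\sum_{j=1}^{k-1}\beta_{k,j}N_j .
\end{equation}
Primes will denote the data of $\delta$ in a second coordinate system $(x',y')$.

\begin{thm}\label{thm-changes}
\mbox{}
\begin{enumerate}
\item If $\omega_0=\omega_1$, then $\vec\omega=(1,1)$, and $(x',y')$ is normal iff it is an affine transform of $(x,y)$.
\item If $\omega_0>\omega_1$, then $(x',y')$ is normal iff
\begin{equation}\label{allowed}
x'=ax+f(y),\quad y'=by+c,\qquad \delta(yf(y))\le-A,\quad\delta(cx)\le-A,
\end{equation}
with $a,b\in\cc^*$, $c\in\cc$ and $f\in\cc[y]$. In that case $\vec\theta'=(a,b)\cdot\vec\theta$, and the generic descending Puiseux series $\phi(x)+\xi x^r$ becomes $b\phi(x'/a)+\xi x'^r$.
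\end{enumerate}
\end{thm}

\begin{rem}
Put $\chi:=-A/\omega_0-1$, which is the exponent $\chi_{l+1}$ of \cite{part2}. The inequalities in \eqref{allowed} are those of \cite[Theorem 4.7]{part2}:
\begin{itemize}
\item if $\omega_1>0$, they say that $\deg f\le\frac{\omega_0}{\omega_1}(\chi+1)-1$, and that $c=0$ unless $\chi\ge0$;
\item if $\omega_1=0$, then $\vec\omega=(1,0)$ and they always hold;
\item if $\omega_1<0$, they say that $\ord f\ge\frac{\omega_0}{\omega_1}(\chi+1)-1$ and $c=0$.
\end{itemize}
\end{rem}

\begin{thm}\label{thm-stabilizer}
Let $F$ be an automorphism of $X$ and $(x',y'):=(x\circ F,y\circ F)$.
\begin{enumerate}
\item If $n=0$, then $F$ preserves $\delta$ iff $(x',y')$ is as in Theorem \ref{thm-changes}.
\item If $n\ge1$, then $F$ preserves $\delta$ iff \eqref{allowed} holds with $a=s^{\omega_0/e_n}$ and $b=s^{\omega_1/e_n}$, for some $s\in\cc^*$ such that $s^{(\lambda_1-\lambda_k)/e_n}=1$ for $2\le k\le n$.
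\end{enumerate}
\end{thm}

The exponents $(\lambda_1-\lambda_k)/e_n$ are the numbers $\bar\omega_k^*$ of \cite[Theorem 4.9]{part2}.

\section{Automorphisms of primitive compactifications}\label{sec-aut}
Let $\bar X$ be a compact normal analytic surface. A {\em plane} in $\bar X$ is the complement of a curve, identified with $\cc^2$ by two meromorphic functions on $\bar X$. These functions generate the field of meromorphic functions. If $X$ is a plane and $C_\infty:=\bar X\setminus X$ is irreducible, then $\bar X$ is a primitive compactification of $X$. It is determined by the order of pole $\delta$ along $C_\infty$. By Proposition \ref{prop-levels}, its canonical divisor is $-(\lambda_{n+1}+1)C_\infty$.

In this section and the next we use three published results.
\begin{enumerate}
\item[(a)] A divisorial semidegree with $\delta(x)>0$ comes from a primitive compactification iff $\omega_{n+1}>0$, or equivalently iff all $\omega_j>0$ \cite{part1}.
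\item[(b)] If $\vec\omega$ is a key sequence, then for each $\vec\theta\in(\cc^*)^n$ there is a divisorial semidegree with data $(\vec\omega,\vec\theta)$ \cite[Theorem 3.17]{algebraicity}.
\item[(c)] If $h\in\cc[u,v]$ and $\cc[u,v]/(h)\cong\cc[T]$, then $h$ belongs to a coordinate system \cite{abhyankar-moh, suzuki}.
\end{enumerate}

\begin{prop}\label{prop-rigid}
Suppose that a primitive compactification $\bar X$ of $X$ contains a plane $U\ne X$. Then the normal form of $\delta$ is $(q,1)$ for some $q\geq1$, so that $\bar X\cong\pp^2(1,q,1)$. Moreover, $\bar X\setminus U$ is the closure of a curve $h=0$ with $h\in\cc[X]$ and $\delta(h)=1$.
\end{prop}

\begin{proof}
The divisor class group of $\bar X$ is freely generated by the components of the complement of any plane. So $C:=\bar X\setminus U$ is irreducible and generates this group. Let $h\in\cc[X]$ be a reduced equation of $C\cap X$. Its divisor is $C-\delta(h)C_\infty$, whence $\delta(h)=1$ and
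\[
\cc[U]=\{P/h^d: d\ge0,\ P\in\cc[X],\ \delta(P)\le d\}.
\]
Let $\tilde\delta$ be the order of pole along $C$, and $\tilde A$ its log discrepancy with respect to $U$. For coordinates $(u,v)$ on $U$, the Jacobian $J:=\partial(u,v)/\partial(x,y)$ has divisor $(\tilde A-1)C-(A-1)C_\infty$. Hence $\tilde A=A$, and $J$ is a constant multiple of $h^{A-1}$.

Take $(x,y)$ normal. If $n=0$, then $\delta(h)=1$ forces $\omega_1=1$ and we are done. Assume $n\ge1$. Then $\omega_0=p_0e_1$ and $\omega_1=p_1e_1$, with $\alpha_1=p_0>p_1\ge2$.

Given $0\neq P\in\cc[x,y]$, consider the standard monomials in its expansion with the largest degree in $y$. Call the one with the largest $b_0$ the {\em leading monomial} $g^b$ of $P$. Then $b_0$ is the degree in $x$ of the top $y$-coefficient of $P$, so all $b_i\ge0$. Also $\delta(P)\ge\sum b_i\omega_i$. Thus the leading monomial of $h$ is some $g_j$ with $\omega_j=1$, and necessarily $j\ge2$. It follows that
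\[
A\ge-\lambda_j\ge(\alpha_1-1)\omega_1-\omega_0-1=e_1(p_0p_1-p_0-p_1)-1\ge0 .
\]
We reach a contradiction by showing that $A<0$. Put $N:=N_{n+1}$.

{\em Case $j\le n$.} Since $g_j$ is standard, $\alpha_j\ge2$, so $\deg_yh<N$. Hence $g_{n+1}$ does not occur in the expansion of $h$. By \eqref{monomials}, the residue of $M/h^{\delta(M)}$ is then a nonzero constant for every Laurent monomial $M$ in $g_0,\ldots,g_n$. As $\alpha_{n+1}=e_n=1$, the residue $T$ of $g_{n+1}/h^{\omega_{n+1}}$ is nonconstant. By Lemma \ref{lem-expansion}, the residues of elements of $\cc[U]$ lie in $\cc[T]$. Taking $P=x^mg_{n+1}$ with $m$ large shows that $T$ is among them. Since $1/h$ is a reduced equation of $C_\infty\cap U$, result (c) gives coordinates $(u,1/h)$ on $U$.

Choose $u$ with $\tilde\delta(u)$ minimal; this is possible because $\tilde\delta$ is positive on nonconstant elements of $\cc[U]$. We have $\tilde\delta(1/h)=1$. The residue of $uh^{\tilde\delta(u)}$ along $C$ is nonconstant, since otherwise subtracting a multiple of a power of $1/h$ would lower $\tilde\delta(u)$. So the key sequence of $\tilde\delta$ is $(\tilde\delta(u),1)$, and $A=\tilde A=-\tilde\delta(u)-1<0$.

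{\em Case $j=n+1$.} Now $h$ has degree $N$ in $y$ and constant top coefficient. Write $u=P/h^d$ with $\delta(P)\le d$. After subtracting a constant from $u$, we may assume that the leading monomial $g^b$ of $P$ is not $g_{n+1}^d$. With $N_0:=0$ we have
\[
-\deg_yu=N\Bigl(d-\sum_{i=0}^{n+1}b_i\omega_i\Bigr)+\sum_{i=0}^nb_i(N\omega_i-N_i).
\]
If $1\le i\le n$ and $b_i>0$, then $\alpha_i\ge2$ and so $N_i\le N/2$. Hence each summand is zero or at least $N/2$. They do not all vanish, so $\deg_yu\le-N/2$. We may likewise assume $\deg_yv\le-N/2$. Then $(A-1)N=\deg_yJ\le-N-1$, and $A<0$.
\end{proof}

\begin{thm}\label{thm-aut}
Let $\vec\omega$ be the normal form of $\delta$, and $G$ the group described in Theorem \ref{thm-stabilizer}. If $\omega_1\ne1$, the automorphism group of $\bar X$ is $G$. If $\omega_1=1$, then $\bar X\cong\pp^2(1,\omega_0,1)$, and its automorphism group is generated by $G$ and the linear substitutions in the variables of weight one. In both cases this group acts transitively on the planes in $\bar X$.
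\end{thm}

\begin{proof}
As $\delta$ determines $\bar X$, the automorphisms of $\bar X$ which map $X$ to itself form the group $G$. If $\omega_1\ne1$, Proposition \ref{prop-rigid} shows that $X$ is the only plane. If $\omega_1=1$, then $\lambda_1\in\Sigma$ and so $n=0$. The same proposition then shows that the planes are the complements of the curves of degree one. The linear substitutions permute these transitively.
\end{proof}

\section{Moduli spaces}\label{sec-moduli}
For $\vec\omega$ in normal form with $\omega_{n+1}>0$ and $\vec\theta\in(\cc^*)^n$, let $\bar X_{\vec\omega,\vec\theta}$ be the primitive compactification given by (a) and (b).

\begin{thm}
Every primitive compactification is isomorphic to some $\bar X_{\vec\omega,\vec\theta}$. We have $\bar X_{\vec\omega,\vec\theta}\cong\bar X_{\vec\omega',\vec\theta'}$ iff $\vec\omega'=\vec\omega$ and $\vec\theta'$ is in the orbit of $\vec\theta$ under \eqref{action}. Thus the isomorphism classes with a given $\vec\omega$ are parametrized by $(\cc^*)^n/(\cc^*)^2\cong(\cc^*)^{\max\{n-2,0\}}$.
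\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm-normal}. By Theorem \ref{thm-aut}, an isomorphism can be adjusted to carry $X$ to $X$. So the two surfaces are isomorphic iff $(\vec\omega,\vec\theta)$ and $(\vec\omega',\vec\theta')$ are the data of one semidegree in two normal coordinate systems. Now apply Theorems \ref{thm-normal} and \ref{thm-changes}. By Theorem \ref{thm-stabilizer}, the kernel of \eqref{action} has dimension one if $n=1$ and is finite if $n\ge2$. This gives the dimension of the quotient torus.
\end{proof}

\appendix

\section{Levels and expansions}\label{app-key}

\begin{proof}[Proof of Proposition \ref{prop-levels}]
The formulas \eqref{derivative} hold for $k=1$. Differentiating \eqref{recursion} gives
\[
\partial_yg_{k+1}=\alpha_kg_k^{\alpha_k}\frac{\partial_yg_k}{g_k}-\theta_km_k\sum_{j=1}^{k-1}\beta_{k,j}\frac{\partial_yg_j}{g_j}.
\]
The levels decrease, so by induction the first term has strictly larger $\delta$ than the others. This proves \eqref{derivative} for $k+1$.

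By \eqref{derivative}, the form
\[
\Omega:=\frac{dx}{x}\wedge\frac{dg_k}{g_k}=\frac{\partial_yg_k}{xg_k}\,dx\wedge dy
\]
has order $\lambda_k+A-1$ along $E$. Put $w:=g_k^{\omega_0}/x^{\omega_k}$. Near a general point of $E$, with $t$ a local equation of $E$, the functions $w$ and $t^{\omega_0}x$ are units. Hence
\[
\Omega=\frac1{\omega_0}\frac{dx}x\wedge\frac{dw}w=-\frac{dt}t\wedge\frac{dw}w+\text{a regular form}.
\]
So $\lambda_k\ge-A$, with equality iff $w|_E$ is nonconstant. Now $w$ is $(g_k^{\alpha_k}/m_k)^{\omega_0/\alpha_k}$ times a Laurent monomial in $g_0,\ldots,g_{k-1}$. By \eqref{monomials}, $w|_E$ is nonconstant iff the construction stops at $g_k$. It must stop, since the levels are strictly decreasing integers bounded below.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-expansion}]
The standard monomials with $b_0=0$ are monic in $y$, and there is exactly one of each degree. This gives the basis. Let $\tau$ be the residue of $g_{n+1}^{\alpha_{n+1}}/m_{n+1}$, which is transcendental over $\cc$. Suppose $\delta(g^b)=\delta(g^{b'})$. By \eqref{monomials}, the residue of $g^b/g^{b'}$ is a nonzero constant times $\tau^{(b_{n+1}-b'_{n+1})/\alpha_{n+1}}$. If $b_{n+1}=b'_{n+1}$ then $b=b'$, since the last nonzero difference $b_j-b'_j$ would be divisible by $\alpha_j$. Distinct powers of $\tau$ are linearly independent, so the terms with maximal $\delta$ cannot cancel.
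\end{proof}

\section{Changes of coordinates}\label{app-change}
Call $(x,y)$ {\em reduced} if $\omega_0\ge\omega_1$ and either $n=0$ or $\lambda_1\notin\Sigma$. Normal coordinates are reduced. By \eqref{monomials}, $(x,y)$ is reduced iff $\delta(x)\ge\delta(y)$ and there is no relation
\begin{equation}\label{cancel}
x\sim cy^k\quad\text{or}\quad y\sim c\qquad(c\in\cc^*,\ k\ge1).
\end{equation}
Hence in reduced coordinates, for $a\in\cc^*$, $c\in\cc$ and $f\in\cc[y]$,
\begin{equation}\label{nocancel}
\delta(ax+f(y))=\max\{\delta(x),\delta(f(y))\},\qquad\delta(ay+c)=\max\{\delta(y),\delta(c)\}.
\end{equation}

We begin with scalings. For $(x',y')=(ax,by)$, induction on \eqref{recursion} gives $g_k'=t_kg_k$, where $t_0=a$ and $t_k=b^{N_k}$ for $k\ge1$. It also gives
\begin{equation}\label{scaling}
\vec\omega'=\vec\omega,\qquad\theta_k'=\theta_k\,t_k^{\alpha_k}\prod_{j<k}t_j^{-\beta_{k,j}},\qquad\text{that is,}\quad\vec\theta'=(a,b)\cdot\vec\theta .
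\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem-perturb}
Let $(x,y)$ be reduced with $n\ge1$. Let $(x',y')=(x+f(y),y+c)$ with $(f,c)\ne(0,0)$, and put
\[
\Lambda:=\max\{\delta(yf(y)),\delta(cx)\}\in\Sigma,\qquad\kappa:=c-\frac{\omega_1}{\omega_0}\frac{yf(y)}x .
\]
Suppose $2\le k\le n+1$ and $\Lambda<\lambda_{k-1}$. Then $\omega'_j=\omega_j$ and $\theta'_j=\theta_j$ for $j<k$, the form $g'_k$ is defined, and
\[
g_k'-g_k\sim\kappa\,\partial_yg_k,\qquad\delta(g_k'-g_k)=\omega_k+\Lambda-\lambda_k .
\]
\end{lemma}

\begin{proof}
Since $\lambda_1\notin\Sigma$, we have $\omega_1\ne0$ and $\delta(yf(y))\ne\delta(cx)$. So $\delta(\kappa)=\Lambda-\omega_0$, and the second formula follows from the first by \eqref{derivative}.

We prove the lemma for $k+1$, where $1\le k\le n$ and $\Lambda<\lambda_k$, assuming it for the indices $2,\ldots,k$. Put $\epsilon_j:=g_j'/g_j-1$. Then $\epsilon_0=f(y)/x$ and $\epsilon_1=c/y$, and
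\[
\max\{\delta(\epsilon_0),\delta(\epsilon_1)\}=\Lambda-\lambda_1,\qquad\delta(\epsilon_j)=\Lambda-\lambda_j\quad(2\le j\le k).
\]
These numbers are negative, so $g_j'\sim g_j$ for $j\le k$. Therefore the construction in the new coordinates proceeds through step $k$ with the same $\omega_j$ and $\theta_j$. Using $\theta_km_k\sim g_k^{\alpha_k}$ we get
\begin{align*}
g_{k+1}'-g_{k+1}
&=g_k^{\alpha_k}\bigl((1+\epsilon_k)^{\alpha_k}-1\bigr)-\theta_km_k\Bigl(\prod_{j<k}(1+\epsilon_j)^{\beta_{k,j}}-1\Bigr)\\
&=g_k^{\alpha_k}\Bigl(\alpha_k\epsilon_k-\sum_{j<k}\beta_{k,j}\epsilon_j+R\Bigr),\qquad\text{where }\delta(R)<\Lambda-\lambda_k .
\end{align*}
If $k=1$, then $\alpha_1\epsilon_1-\beta_{1,0}\epsilon_0=\alpha_1\kappa/y$, on which $\delta$ equals $\Lambda-\lambda_1$. So $g_2'-g_2\sim\alpha_1y^{\alpha_1-1}\kappa=\kappa\,\partial_yg_2$. If $k\ge2$, the term $\alpha_k\epsilon_k$ dominates, and \eqref{derivative} gives
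\[
g_{k+1}'-g_{k+1}\sim\alpha_kg_k^{\alpha_k-1}(g_k'-g_k)\sim\kappa\,\partial_yg_{k+1}.\qedhere
\]
\end{proof}

Jung's theorem \cite{jung} states that the automorphism group of $\cc^2$ is generated by the affine maps and the maps $(u,v)\mapsto(u+P(v),v)$. It has the following consequence.

\begin{lemma}\label{lem-jung}
Let $(x,y)$ and $(x',y')$ be reduced. Then $\delta(x')=\delta(x)$ and $\delta(y')=\delta(y)$. If $\delta(x)=\delta(y)$, the change of coordinates is affine. Otherwise $x'=ax+f(y)$ and $y'=by+c$, with $\delta(f(y))\le\delta(x)$ and $\delta(c)\le\delta(y)$.
\end{lemma}

\begin{proof}
For coordinates $(u,v)$, write $\langle u,v\rangle:=\cc+\cc u+\cc v$. Say that $\langle u,v\rangle$ and $\langle u+P(v),v\rangle$ are adjacent along $v$. By Jung's theorem there is a chain $\langle x,y\rangle=V_0,\ldots,V_m=\langle x',y'\rangle$ in which $V_{j-1}$ and $V_j$ are adjacent along some $u_j$. Take a shortest one. Then $1,u_j,u_{j+1}$ are linearly independent for $1\le j<m$, since otherwise $V_j$ could be omitted.

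Suppose $m\ge1$. For suitable $u_0$ and $u_{m+1}$ we have $V_j=\langle u_j,u_{j+1}\rangle$ for all $j$, and
\[
u_{j+1}=a_ju_{j-1}+P_j(u_j),\qquad a_j\in\cc^*,\quad\deg P_j\ge2\qquad(1\le j\le m).
\]
The maximum of $\delta$ on $V_0$ is $\delta(x)>0$. There are two cases.
\begin{enumerate}
\item[(i)] $\delta(u_1)=\delta(x)$. Then $\delta(u_2)=\deg P_1\cdot\delta(x)>\delta(x)$.
\item[(ii)] $\delta(u_1)<\delta(x)$. By \eqref{nocancel}, $u_1\in\cc+\cc y$ and $\delta(y)<\delta(x)$. So $u_2=ax+Q(y)$ with $a\ne0$, and $\delta(u_2)\ge\delta(x)$.
\end{enumerate}
In both cases $\delta(u_2)>\max\{0,\delta(u_1)\}$. By induction, $\delta(u_{j+1})=\deg P_j\cdot\delta(u_j)>\delta(u_j)$ for $2\le j\le m$. Thus $\delta(x')\ge\delta(u_{m+1})\ge\delta(x)$, and $\delta(x')>\delta(x)$ unless $m=1$ and (ii) holds. By symmetry $\delta(x')=\delta(x)$, which is also clear when $m=0$. So either $m=0$, or $m=1$ and (ii) holds.

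If $\delta(x)=\delta(y)$, this forces $m=0$, and \eqref{nocancel} gives $\delta(y')=\delta(y)$. Now let $\delta(y)<\delta(x)$. By symmetry $\delta(y')<\delta(x')$. We have $V_m=\langle x+Q(y),y\rangle$ for some polynomial $Q$. So \eqref{nocancel} gives $y'=by+c$ and $\delta(y')\ge\delta(y)$, and by symmetry $\delta(y')=\delta(y)$. Then $x'=ax+f(y)$, and both inequalities follow from \eqref{nocancel}.
\end{proof}

\section{Existence and uniqueness of normal forms}\label{app-normal}

\subsection{Existence}
Consider all coordinates with $\delta(x)\ge\delta(y)$; they satisfy $\delta(x)>0$. A key sequence is determined by $\omega_0$ and its levels, which are strictly decreasing integers in $[-A,2\omega_0]$. So only finitely many sequences occur with $\omega_0$ below any given bound, and there is a lexicographically least one. We claim that coordinates $(x,y)$ which attain it are normal.

They are reduced. Indeed, given a relation \eqref{cancel}, replace $x$ by $x-cy^k$ or $y$ by $y-c$, and reorder the coordinates if necessary. This lowers $(\omega_0,\omega_1)$ lexicographically.

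Suppose that $\lambda_k\in\Sigma$ for some $k$ with $2\le k\le n$. For $t\in\cc^*$, take $(f,c)=(0,t)$ if $\lambda_k=\omega_0$, and $(f,c)=(ty^d,0)$ if $\lambda_k=(d+1)\omega_1$. Lemma \ref{lem-perturb} applies with $\Lambda=\lambda_k$. By \eqref{derivative} and \eqref{monomials}, the residue of $\kappa\,\partial_yg_k/g_k$ is $t\gamma$, where $\gamma\in\cc^*$ does not depend on $t$. For $t=-1/\gamma$ we get $g_k'-g_k\sim-g_k$. Then $\omega_k'<\omega_k$, while $\omega_j'=\omega_j$ for $j<k$. This contradicts minimality.

\subsection{Uniqueness, and the proof of Theorem \ref{thm-changes}}
Let $(x,y)$ be normal. We determine all normal $(x',y')$, and find that $\vec\omega'=\vec\omega$ for each of them. This will also complete the proof of Theorem \ref{thm-normal}.

{\em Case $n=0$.} Here $-A=\omega_0+\omega_1$. So the changes of coordinates in Theorem \ref{thm-changes} are exactly those in Lemma \ref{lem-jung}, and every normal $(x',y')$ is among them. Conversely, each of them satisfies $\delta(x')=\omega_0$ and $\delta(y')=\omega_1$ by \eqref{nocancel}. Then $\lambda_1'=-A$, so $n'=0$ and $\vec\omega'=\vec\omega$. The Puiseux series is $\xi x^{\omega_1/\omega_0}$ in either system. Finally, $\omega_0=\omega_1$ occurs only when $n=0$, and then $\vec\omega=(1,1)$ because $e_1=1$.

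{\em Case $n\ge1$.} By Lemma \ref{lem-jung} we need only consider $(x',y')=(ax+f(y),by+c)$ with $\Lambda\le\lambda_1$, where $\Lambda$ is as in Lemma \ref{lem-perturb}. These include all the systems \eqref{allowed}. By \eqref{scaling} we may assume $a=b=1$, and we may also assume $(f,c)\ne(0,0)$. Since $\Lambda\in\Sigma$, normality shows that $\Lambda$ differs from $\lambda_1,\ldots,\lambda_n$.

Suppose $\Lambda>-A$. Then $\lambda_{k-1}>\Lambda>\lambda_k$ for some $k$ with $2\le k\le n+1$. Lemma \ref{lem-perturb} gives $\omega_j'=\omega_j$ for $j<k$, and $\omega_k'=\omega_k+\Lambda-\lambda_k$. That is, $\lambda_k'=\Lambda\in\Sigma=\Sigma'$. As $\lambda_k'>-A$, Proposition \ref{prop-levels} gives $k\le n'$. So $(x',y')$ is not normal.

Suppose $\Lambda\le-A=\lambda_{n+1}$. Lemma \ref{lem-perturb} with $k=n+1$ gives $\omega_j'=\omega_j$ and $\theta_j'=\theta_j$ for $j\le n$, and $\omega_{n+1}'\le\omega_{n+1}$. Thus $\lambda_{n+1}'\le-A$. By Proposition \ref{prop-levels}, equality holds and $n'=n$. Hence $(\vec\omega',\vec\theta')=(\vec\omega,\vec\theta)$, and $(x',y')$ is normal.

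In this last situation Lemma \ref{lem-expansion} shows that $\delta$ has the same expression in both coordinate systems, and so the same Puiseux series. Scaling by $(a,b)$ then turns $\vec\theta$ into $(a,b)\cdot\vec\theta$ and $\phi(x)$ into $b\phi(x'/a)$. \qed

\section{The stabilizer of a semidegree}\label{app-stab}
We prove Theorem \ref{thm-stabilizer}. The data of $\delta$ in the coordinates $(x',y')$ are the data of $g\mapsto\delta(g\circ F)$ in the coordinates $(x,y)$. By Lemma \ref{lem-expansion}, $F$ therefore preserves $\delta$ iff $\delta(x')>0$ and $(\vec\omega',\vec\theta')=(\vec\omega,\vec\theta)$. In view of Theorems \ref{thm-normal} and \ref{thm-changes}, it remains to decide when $(a,b)\cdot\vec\theta=\vec\theta$ for $n\geq1$.

By \eqref{scaling} and \eqref{monomials}, this happens iff $t_0,\ldots,t_n$ satisfy multiplicatively every relation among $\omega_0,\ldots,\omega_n$. Equivalently, $\omega_j\mapsto t_j$ defines a character of the group $e_n\zz$. This means that there is $s\in\cc^*$ with
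\[
t_j=s^{\omega_j/e_n},\qquad0\le j\le n .
\]
The equations for $j=0,1$ say that $a=s^{\omega_0/e_n}$ and $b=s^{\omega_1/e_n}$. Since $t_{k+1}=t_k^{\alpha_k}$ and $\alpha_k\omega_k-\omega_{k+1}=\lambda_k-\lambda_{k+1}$, the others say that $s^{(\lambda_k-\lambda_{k+1})/e_n}=1$ for $1\le k<n$. This is equivalent to the stated condition. \qed

\end{document}
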